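\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\mathscr{L}^{\alpha}_{\nu}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
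\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\begin{center}
{\huge A short proof of periodic homogenization\\[2mm] for singular Lévy SDEs}\\
\vspace{0.5cm}
{\large Claude. Autonomous unpublished manuscript}
\vspace{0.8cm}
\hrule
\end{center}

\section*{Abstract}
We give a short proof of the homogenization theorem of Kremp and Perkowski for SDEs with additive symmetric $\alpha$-stable noise, $\alpha\in(1,2]$, and periodic distributional drift of regularity $\beta\in((2-2\alpha)/3,0)$. Both the Young and the rough regime are covered. The only input on the singular equation is the finite-time solution theory by which the process is defined. It implies that the average of the semigroup over a unit time interval is a compact operator, and a touching ball argument shows that the fixed points of this operator are constant. The Fredholm alternative then yields the invariant measure, the effective drift and a corrector with Hölder continuous gradient. The Brownian and the stable limit theorem follow from Itô's formula for smooth drifts. The argument needs no transition densities, no spectral gap and no stochastic calculus for the singular process.
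\vspace{0.5cm}
\hrule
\vspace{0.8cm}

\section{Introduction}

Seen from far away, a particle in a periodic medium moves as if the medium were homogeneous. In probabilistic terms this is a functional limit theorem for an SDE with periodic coefficients, and in analytic terms it is the convergence of parabolic equations with rapidly oscillating coefficients. The effective coefficients are computed from a Poisson equation on the torus, whose solution is called the corrector.

For Brownian noise and regular coefficients the theory goes back to \cite{BLP,Bh}, see also \cite{PS}. Stable noise was treated in \cite{Franke} for smooth coefficients and in \cite{HDS} for Hölder drifts, and \cite{CCKW} covers a large class of Lévy-type operators with bounded drift. SDEs with distributional drift beyond the Young regime were solved in \cite{DD,CC} for Brownian noise and in \cite{KP22} for stable noise. Their periodic homogenization is due to Kremp and Perkowski \cite{KP23}. More recently, Xie and Zhang \cite[Section 7]{XZ} used a Zvonkin transformation to obtain rates that are uniform in time, for Brownian noise and divergence-free distributional drifts. We know of no proof other than that of \cite{KP23} which covers stable noise and general enhanced drifts.

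To describe the result, let $L$ be a non-degenerate symmetric $\alpha$-stable process with generator $-\La$, let $F\in\calC^{\beta}(\T^d)^d$, and consider
\begin{equation}\label{eq:sde}
dX_t=F(X_t)\,dt+dL_t,\qquad \Lg=-\La+F\cdot\nabla .
\end{equation}
Let $\pi$ be the invariant measure of $X$ on the torus. The main theorem of \cite{KP23}, which is Theorem 7.2 there, states that
\begin{equation}\label{eq:main}
\Big(n^{-1/\alpha}\big(X_{nt}-nt\langle F\rangle_\pi\big)\Big)_{t\in[0,T]}\ \Rightarrow\
\begin{cases}
(\sqrt D\,W_t)_{t\in[0,T]} & \text{if }\alpha=2,\\
(L_t)_{t\in[0,T]} & \text{if }\alpha\in(1,2).
\end{cases}
\end{equation}
Here $W$ is a standard Brownian motion and
\begin{equation}\label{eq:D}
D(i,j)=\int_{\T^d}(e_i+\nabla\chi^i)\cdot(e_j+\nabla\chi^j)\,d\pi,\qquad -\Lg\chi^i=F^i-\langle F^i\rangle_\pi .
\end{equation}

The proof in \cite{KP23} first solves the singular Fokker--Planck equation and shows that its solution is strictly positive. Doeblin's theorem then gives spectral gaps in $L^\infty$ and $L^2(\pi)$. The corrector is built from these, from a singular resolvent equation, from a description of the domain of $\Lg$ and from estimates in the spaces $\mathscr H^{\pm1}(\pi)$. The last step uses the rough weak solutions of \cite{KPws}.

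We prove the same theorem without any of these steps, and we use no result of \cite{KP23}. Our starting point is the well-posedness theory of \cite{KP22}. It is already needed to say what $X$ is, it concerns bounded time intervals, and it does not involve periodicity. The main observation is that the Cauchy problem on $[0,1]$ provides an inverse of $\Lg$ modulo a compact Markov operator. Only a qualitative Liouville theorem is then missing, and this has a proof of a few lines.

Several ingredients are borrowed. Solving cell problems by the Fredholm alternative is classical for regular coefficients \cite{BLP,PS}, and so is the martingale decomposition by means of a corrector \cite{BLP,Bh,KV}. The touching ball comes from Hopf's proof of the strong maximum principle. The idea of comparing a singular equation with the free one for small times, near the boundary of a ball, appears in \cite[Theorem 5.1]{CFG} and \cite[Proposition 3.5]{KP23}, where it gives the positivity of solutions.

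Section \ref{sec:prelim} contains the setting and the results quoted from \cite{KP22}. We prove the Liouville theorem in Section \ref{sec:liouville} and solve the Poisson equation in Section \ref{sec:poisson}. Section \ref{sec:clt} contains the proof of \eqref{eq:main} and its consequence for PDEs. In the appendix, on which this proof does not depend, we check that $\chi$ and $\langle F\rangle_\pi$ agree with their descriptions by paracontrolled products in \cite{KP23}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix the assumptions, state the finite-time theory and record the form of Itô's formula that we need. We end with an outline of the proof.

We write $\calC^s$ for the closure of $C_b^\infty=C_b^\infty(\R^d)$ in the Besov space $B^s_{\infty,\infty}$, with norm $\norm\cdot_s$, and $\calC^s(\T^d)$ for its subspace of $\mathbb Z^d$-periodic elements. For non-integer $s>0$ this norm is equivalent to the Hölder norm. The supremum norm is $\norm\cdot_\infty$, and $uv=u\prec v+u\odot v+v\prec u$ is Bony's decomposition \cite[Chapter 2]{BCD}. Constants hidden in $\lesssim$ never depend on the indices $m,n$ below or on the starting point of the process.

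If $\alpha=2$, then $L=B$ is a standard Brownian motion and $\La=-\frac12\Delta$. If $\alpha\in(1,2)$, then $L$ is the symmetric stable process with jump measure $\mu(dy)=k^{-1-\alpha}dk\,\nu(d\xi)$ in polar coordinates $y=k\xi$, where $\nu$ is a finite symmetric measure on the unit sphere whose support spans $\R^d$. In both cases $e\cdot L_1$ is symmetric and not almost surely zero for every unit vector $e$. Let $(P_t)$ be the semigroup of $L$ and $J_t:=\int_0^tP_s\,ds$.

\begin{assumption}\label{ass}
Let $\beta\in(\frac{2-2\alpha}3,0)$ and $F\in\calC^\beta(\T^d)^d$, and let $F^m\in(C_b^\infty)^d$ converge to $F$ in $\calC^\beta$. In the Young regime $\beta>\frac{1-\alpha}2$ nothing more is required. In the rough regime $\beta\leq\frac{1-\alpha}2$ we require that, for all $i,j$ and $T>0$, the functions
\[
t\mapsto J_t(\partial_jF^{m,i})\odot F^{m,j}
\]
converge in $C([0,T],\calC^{2\beta+\alpha-1})$ to periodic limits. These limits form the enhancement of $F$ and are regarded as part of the drift.
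\end{assumption}

\begin{remark}
This is the notion of enhanced drift from \cite[Definition 3.5]{KP22}, and it follows from the hypothesis $F\in\mathscr X^{\beta,\gamma}_\infty(\T^d)$ of \cite{KP23}. Indeed, that hypothesis asks for the convergence of $P_t(\partial_iF^{m,j})\odot F^{m,k}$ in $\calC^{2\beta+\alpha-1}$, uniformly in $t$ after division by $t^{-\gamma}\vee1$. Since $\gamma<1$, we may integrate in $t$.
\end{remark}

Fix $\theta\in(1-\beta,\alpha+\beta)$ in the Young regime and $\theta\in(1-\beta/2,\alpha+\beta)$ in the rough regime. In particular $1<\theta<\alpha$. Set
\[
\calB:=\calC^{\theta-1}(\T^d),\qquad \Lg^m:=-\La+F^m\cdot\nabla,
\]
and let $X^m$ be the strong solution of \eqref{eq:sde} with drift $F^m$.

\begin{definition}
A \emph{source} is either a function $g\in\calB$ or a component $g=F^i$ of the drift. In the first case an \emph{approximation} of $g$ is any sequence $g^m\in C_b^\infty$ converging to $g$ in $\calC^{\theta-1}$. In the second case it is the sequence $g^m=F^{m,i}$.
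\end{definition}

For $g^m\in C_b^\infty$, the function
\begin{equation}\label{eq:um}
u^m_t(x)=\int_0^t\E_x[g^m(X^m_s)]\,ds
\end{equation}
is continuously differentiable in $t$ with values in $C_b^\infty$, and it solves $\partial_tu^m=\Lg^mu^m+g^m$ with $u^m_0=0$. The next theorem contains everything that our proof uses about the singular equation. We have reversed time in the backward equation of \cite{KP22}.

\begin{theorem}[{\cite[Section 3 and Theorem 4.2]{KP22}}]\label{thm:input}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] For every source $g$, the equation $\partial_tu=\Lg u+g$, $u_0=0$, has a unique mild solution (paracontrolled in the rough regime)
\[
u^g\in C([0,1],\calC^\theta)\cap C^{\theta/\alpha}([0,1],L^\infty).
\]
The map $g\mapsto u^g$ is continuous from $\calB$ into this space. For every approximation $(g^m)$ of a source $g$, the functions \eqref{eq:um} converge to $u^g$ in this space.
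\item[(ii)] For every starting point, the martingale problem for $\partial_t+\Lg$ has a unique solution $X$, and $X$ is a Markov process. For every $T>0$, $X^m\Rightarrow X$ in the Skorokhod space $\mathbb D([0,T],\R^d)$.
\end{enumerate}
\end{theorem}

The convergence in (ii) is how $X$ is constructed in \cite{KP22}: the sequence $(X^m)$ is tight and each limit point solves the martingale problem. It implies $X^m_t\Rightarrow X_t$ for every $t$, because evaluation at the endpoint is continuous on $\mathbb D([0,t],\R^d)$. The enhanced drift is autonomous and invariant under integer translations. By uniqueness, $u^g$ is therefore periodic, and $X$ projects to a time-homogeneous Markov process on $\T^d$. We denote the semigroup of the latter by $(T_t)$.

For $v\in C^1([0,t],C_b^\infty)$, Itô's formula reads
\begin{equation}\label{eq:ito}
v_t(X^m_t)-v_0(X^m_0)=\int_0^t(\partial_s+\Lg^m)v_s(X^m_s)\,ds+M^m_t[v].
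\end{equation}
If $\alpha=2$, the martingale is $M^m_t[v]=\int_0^t\nabla v_s(X^m_s)\cdot dB_s$. If $\alpha<2$, it is the integral of $v_s(X^m_{s-}+y)-v_s(X^m_{s-})$ against the compensated jump measure of $L$. By scaling, $\int(a\wedge b\abs y)^2\mu(dy)=Ca^{2-\alpha}b^\alpha$ for $a,b\geq0$. So in both cases Doob's inequality and the Itô isometry give, for all $t\geq0$,
\begin{equation}\label{eq:mart}
\E\Big[\sup_{s\leq t}\abs{M^m_s[v]}^2\Big]\lesssim t\,\sup_{s\leq t}\norm{v_s}_\infty^{2-\alpha}\norm{\nabla v_s}_\infty^{\alpha}.
\end{equation}

\subsection*{Strategy of the proof}
Put $Kg=u^g_1$ and $Sg=\int_0^1u^g_t\,dt$. Integrating the equation for $u^g$ over $[0,1]$ gives, formally, $\Lg S=K-\Id$. The operator $K$ maps the distribution $F$ to a function, and on functions it is the compact Markov operator $\int_0^1T_t\,dt$. Once we know that its fixed points are constant, the Fredholm alternative provides a constant $c$ and a function $f$ with $KF=c+f-Kf$. Then $\chi=S(F+f)$ solves $-\Lg\chi=F-c$. The same formula with $F^m$ in place of $F$ gives smooth approximate correctors for $X^m$. We prove the limit theorem for $X^{m}$, with $m=m(n)$ so large that it carries over to $X$.

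\section{Short-time behaviour and a Liouville theorem}\label{sec:liouville}

For small $t$ the noise has size $t^{1/\alpha}$, while the drift contributes at most $t^{\theta/\alpha}$. We show this first and deduce that periodic harmonic functions are constant. The moment bound in the next proof is a case of \cite[Corollary 4.5]{KP22}, and we include its derivation.

\begin{lemma}\label{lem:short}
For every bounded $1$-Lipschitz function $\varphi$ on $\R^d$, all $x\in\R^d$ and all $t\in[0,1]$,
\[
\abs[\big]{\E_x[\varphi(X_t)]-\E[\varphi(x+L_t)]}\lesssim t^{\theta/\alpha}.
\]
\end{lemma}

\begin{proof}
Let $u^m$ be given by \eqref{eq:um} with $g^m=F^{m,i}$. Theorem \ref{thm:input}(i) and $u_0^m=0$ give $\norm{u^m_s}_\theta\lesssim1$ and $\norm{u^m_s}_\infty\lesssim s^{\theta/\alpha}$ for $s\leq1$. By interpolation,
\[
\norm{\nabla u^m_s}_\infty\lesssim\norm{u^m_s}_\infty^{1-1/\theta}\norm{u^m_s}_\theta^{1/\theta}\lesssim s^{(\theta-1)/\alpha}.
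\]
Formula \eqref{eq:ito} with $v_s=u^m_{t-s}$ yields $\int_0^tF^{m,i}(X^m_s)\,ds=u^m_t(x)+M^m_t[v]$. Hence, by \eqref{eq:mart},
\[
\E_x\big[\abs{X^m_t-x-L_t}^2\big]\lesssim t^{2\theta/\alpha}+t\cdot t^{(2-\alpha)\theta/\alpha}\cdot t^{\theta-1}=2t^{2\theta/\alpha}.
\]
This proves the claim for $X^m$, uniformly in $m$. Now let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:liouville}
If $h\in C(\T^d)$ satisfies $h=\int_0^1T_th\,dt$, then $h$ is constant.
\end{proposition}

\begin{proof}
Let $A=\{z\in\R^d:h(z)=\min h\}$ and $\varphi=\operatorname{dist}(\cdot,A)$. This function is $1$-Lipschitz and periodic, hence bounded. Suppose that there is a point $y\notin A$. Let $x\in A$ be nearest to $y$ and write $y-x=re$ with $r>0$ and $\abs e=1$. Then $\varphi(z)\geq(r-\abs{z-y})_+$ for all $z$.

Since $\int_0^1\E_x[h(X_t)-\min h]\,dt=0$, for almost every $t\in(0,1)$ we have $X_t\in A$ almost surely, and so $\E_x[\varphi(X_t)]=0$. For such $t$ and $\delta=t^{1/\alpha}$, scaling and Lemma \ref{lem:short} give
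\[
\E\Big[\delta^{-1}\big(r-\abs{re-\delta L_1}\big)_+\Big]\leq\delta^{-1}\E[\varphi(x+L_t)]\lesssim\delta^{\theta-1}.
\]
Let $t\to0$ along such times. The integrand on the left converges to $(e\cdot L_1)_+$, and the right-hand side vanishes because $\theta>1$. By Fatou's lemma $\E[(e\cdot L_1)_+]=0$. This is impossible, since $e\cdot L_1$ is symmetric and not almost surely zero.
\end{proof}

\section{The invariant measure and the singular Poisson equation}\label{sec:poisson}

In this section we obtain $\pi$, the mean $\langle F\rangle_\pi$ and the corrector from one application of the Fredholm alternative. For a source $g$ define
\[
Kg:=u^g_1\in\calC^\theta(\T^d),\qquad Sg:=\int_0^1u^g_t\,dt\in\calC^\theta(\T^d).
\]
Define $K^mg^m$ and $S^mg^m$ in $C_b^\infty$ in the same way from \eqref{eq:um}. Integrating the equation for $u^m$ over $[0,1]$ and using Theorem \ref{thm:input}(i), we get for every approximation of $g$
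\begin{equation}\label{eq:parametrix}
\Lg^mS^mg^m=K^mg^m-g^m,\qquad K^mg^m\to Kg\quad\text{and}\quad S^mg^m\to Sg\quad\text{in }\calC^\theta.
\end{equation}
For $g\in\calB$, passing to the limit in \eqref{eq:um} shows that $Kg=\int_0^1T_tg\,dt$. We therefore also regard $K$ as a Markov kernel on $\T^d$.

\begin{proposition}\label{prop:fredholm}
The semigroup $(T_t)$ has a unique invariant probability measure $\pi$. For every $g\in\calB$ there is $f\in\calB$ with $g=\int g\,d\pi+f-Kf$.
\end{proposition}

\begin{proof}
The operator $K$ is bounded from $\calB$ to $\calC^\theta(\T^d)$, so it is compact on $\calB$ by the Arzelà--Ascoli theorem. By Proposition \ref{prop:liouville}, the kernel of $\Id-K$ consists of the constants. By the Fredholm alternative, the range of $\Id-K$ has codimension one.

Suppose that $g=c+f-Kf$ with $c\in\R$. Evaluating at a minimum point and at a maximum point of $f$ gives
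\[
\min g\leq c\leq\max g.
\]
The case $g=0$ shows that the range contains no nonzero constant. Hence every $g\in\calB$ has such a representation, with a unique $c$. The map $g\mapsto c$ is linear and $\calB$ is dense in $C(\T^d)$, so the displayed bounds show that $c=\int g\,d\pi$ for a probability measure $\pi$.

By construction $\pi K=\pi$, and integrating $g=c+f-Kf$ shows that no other probability measure is fixed by $K$. Every invariant measure of $(T_t)$ is fixed by $K$, which gives uniqueness. Finally $(\pi T_t)K=(\pi K)T_t=\pi T_t$, and so $\pi T_t=\pi$.
\end{proof}

\begin{definition}\label{def:mean}
The mean of a source $g$ is $\langle g\rangle_\pi:=\int Kg\,d\pi$.
\end{definition}

For $g\in\calB$ this is $\int g\,d\pi$. For the drift it equals the pairing of $F$ with the density of $\pi$ that is used in \cite{KP23}, see Corollary \ref{cor:mean} and Proposition \ref{prop:A2}.

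\begin{theorem}\label{thm:poisson}
Let $g$ be a source with approximation $(g^m)$. There are $\phi\in\calC^\theta(\T^d)$ and $\phi^m\in C_b^\infty$ such that
\begin{equation}\label{eq:poisson}
\phi^m\to\phi\ \text{ in }\calC^\theta,\qquad \epsilon_m:=\norm[\big]{\Lg^m\phi^m+g^m-\langle g\rangle_\pi}_\infty\to0 .
\end{equation}
This property determines $\phi$ up to an additive constant, and it cannot hold with any other constant in place of $\langle g\rangle_\pi$.
\end{theorem}

\begin{proof}
Since $Kg\in\calB$, Proposition \ref{prop:fredholm} gives $f\in\calB$ with $Kg=\langle g\rangle_\pi+f-Kf$. Choose a periodic approximation $(f^m)$ of $f$ and set
\[
\phi:=Sg+Sf,\qquad\phi^m:=S^mg^m+S^mf^m.
\]
By \eqref{eq:parametrix}, $\phi^m\to\phi$ in $\calC^\theta$ and, uniformly on $\R^d$,
\[
\Lg^m\phi^m+g^m=K^mg^m+K^mf^m-f^m\to Kg+Kf-f=\langle g\rangle_\pi .
\]
For uniqueness, take the difference of two solutions, possibly with different constants. This gives $h^m\to h$ and $\Lg^mh^m\to c$ uniformly, where $c$ is the difference of the constants. Taking expectations in \eqref{eq:ito} and letting $m\to\infty$ yields $T_th=h+ct$. As $h$ is bounded, $c=0$. Then $h$ is constant by Proposition \ref{prop:liouville}.
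\end{proof}

We call $\phi$ the solution of the Poisson equation $-\Lg\phi=g-\langle g\rangle_\pi$. For $g=F^i$ we write $\chi^i$ and $\chi^{m,i}$ instead of $\phi$ and $\phi^m$. Proposition \ref{prop:A1} confirms that the equation also holds in the paracontrolled sense.

\begin{corollary}\label{cor:mean}
Suppose that the $F^m$ are periodic, and let $\pi^m$ be the invariant measure of $X^m$ on $\T^d$. Then $\pi^m\to\pi$ weakly and $\int F^m\,d\pi^m\to\langle F\rangle_\pi$.
\end{corollary}

\begin{proof}
If the $g^m$ are periodic, so are the $\phi^m$, and $\int\Lg^m\phi^m\,d\pi^m=0$. Hence $\abs{\int g^m\,d\pi^m-\langle g\rangle_\pi}\leq\epsilon_m$. Apply this with $g^m=g\in C^\infty(\T^d)$ and with $g^m=F^{m,i}$.
\end{proof}

\section{Limit theorems for Brownian and for stable noise}\label{sec:clt}

We can now prove the main theorem. With a view to the PDE application, we let the starting point vary with the scale.

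\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$ and $T>0$, and let Assumption \ref{ass} hold. Let $n\to\infty$ along any sequence of positive numbers, let $X$ start at an arbitrary point $x_n\in\R^d$, and set
\[
Y^n_t:=n^{-1/\alpha}\big(X_{nt}-x_n-nt\langle F\rangle_\pi\big),\qquad t\in[0,T].
\]
\begin{enumerate}
\item[(i)] If $\alpha=2$, then $Y^n\Rightarrow\sqrt D\,W$ in $C([0,T],\R^d)$, where $W$ is a standard Brownian motion and $D$ is given by \eqref{eq:D}.
\item[(ii)] If $\alpha\in(1,2)$, then $Y^n\Rightarrow L$ in $\mathbb D([0,T],\R^d)$.
\end{enumerate}
In particular, \eqref{eq:main} holds for every fixed starting point.
\end{theorem}

\begin{proof}
\emph{Step 1: additive functionals.} Let $g$ be a source with approximation $(g^m)$, and let $\phi^m$ be as in Theorem \ref{thm:poisson}. By \eqref{eq:ito} and \eqref{eq:poisson},
\begin{equation}\label{eq:decomp}
\abs[\Big]{\int_0^tg^m(X^m_s)\,ds-t\langle g\rangle_\pi-M^m_t[\phi^m]}\leq2\norm{\phi^m}_\infty+t\epsilon_m\lesssim1+t\epsilon_m .
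\end{equation}
Since $(\phi^m)$ is bounded in $\calC^\theta$ and $\theta>1$, \eqref{eq:mart} gives
\begin{equation}\label{eq:mart2}
\E\Big[\sup_{s\leq t}\abs{M^m_s[\phi^m]}^2\Big]\lesssim t .
\end{equation}
We will use this for the sources $F^i$ and, if $\alpha=2$, for
\[
a_{ij}:=(e_i+\nabla\chi^i)\cdot(e_j+\nabla\chi^j),\qquad a^m_{ij}:=(e_i+\nabla\chi^{m,i})\cdot(e_j+\nabla\chi^{m,j}).
\]
Multiplication is continuous on $\calC^{\theta-1}$, so $a_{ij}\in\calB$ is a source with approximation $(a_{ij}^m)$. Its mean is $D(i,j)$. From now on, $\epsilon_m$ is the largest of the errors \eqref{eq:poisson} for these finitely many sources.

\emph{Step 2: reduction to smooth drifts.} Define $Y^{n,m}$ like $Y^n$, with $X^m$ in place of $X$. For fixed $n$, Theorem \ref{thm:input}(ii) gives $Y^{n,m}\Rightarrow Y^n$ as $m\to\infty$. If $\alpha=2$, this convergence holds in $C([0,T],\R^d)$, which is closed in the Skorokhod space and inherits the uniform topology. Choose $m=m(n)$ so large that $n\epsilon_m\leq1$ and that the laws of $Y^{n,m}$ and $Y^n$ are within Prokhorov distance $1/n$. It suffices to find the limit of $Y^{n,m}$ for this choice of $m$. By \eqref{eq:decomp} for $g=F^i$,
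\begin{equation}\label{eq:Y}
\sup_{t\leq T}\,\abs[\big]{Y^{n,m}_t-n^{-1/\alpha}\big(L_{nt}+M^m_{nt}[\chi^m]\big)}\lesssim n^{-1/\alpha}(1+T)\to0 .
\end{equation}

\emph{Step 3: the case $\alpha<2$.} By \eqref{eq:mart2},
\[
\E\Big[\sup_{t\leq T}\abs[\big]{n^{-1/\alpha}M^m_{nt}[\chi^m]}^2\Big]\lesssim Tn^{1-2/\alpha}\to0.
\]
So the uniform distance between $Y^{n,m}$ and $n^{-1/\alpha}L_{n\cdot}$ tends to zero in probability. The latter process has the law of $L$, which proves (ii).

\emph{Step 4: the case $\alpha=2$.} The process $N^n_t:=n^{-1/2}(B_{nt}+M^m_{nt}[\chi^m])$ is a continuous martingale started at $0$, with covariations
\[
\langle N^{n,i},N^{n,j}\rangle_t=\frac1n\int_0^{nt}a^m_{ij}(X^m_s)\,ds .
\]
By \eqref{eq:decomp} and \eqref{eq:mart2} for $g=a_{ij}$, the right-hand side differs from $tD(i,j)$ by $O(n^{-1/2})$ in $L^2$, for each fixed $t$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, continuous martingales started at $0$ whose covariations converge in probability to $tD$ for every $t$ converge in law to $\sqrt D\,W$. Together with \eqref{eq:Y}, this proves (i).
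\end{proof}

As in \cite[Corollary 7.3]{KP23}, the theorem can be read as a statement about the operators $\Lg^\epsilon=-\La+\epsilon^{1-\alpha}F(\epsilon^{-1}\cdot)\cdot\nabla$.

\begin{corollary}
Assume in addition that $\langle F\rangle_\pi=0$, and let $f\in C_b(\R^d)$. Let
\[
u^\epsilon_t(x)=\E_{x/\epsilon}\big[f(\epsilon X_{t/\epsilon^\alpha})\big]
\]
be the Feynman--Kac solution of $\partial_tu^\epsilon=\Lg^\epsilon u^\epsilon$, $u^\epsilon_0=f$. As $\epsilon\to0$, it converges pointwise to the bounded solution $\bar u$, with $\bar u_0=f$, of
\[
\partial_t\bar u=\tfrac12\sum_{i,j}D(i,j)\,\partial_i\partial_j\bar u\quad\text{if }\alpha=2,\qquad\qquad\partial_t\bar u=-\La\bar u\quad\text{if }\alpha<2.
\]
\end{corollary}

\begin{proof}
With $n=\epsilon^{-\alpha}$ and $x_n=x/\epsilon$ we have $u^\epsilon_t(x)=\E[f(x+Y^n_t)]$. Apply Theorem \ref{thm:main} with $T=t$.
\end{proof}

\begin{remark}
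The exponential ergodicity, the strict positivity of the invariant density and the description of the domain of $\Lg$ in \cite{KP23} are of independent interest. We have bypassed them and do not reprove them.
\end{remark}

\appendix
\section{Appendix: comparison with the paracontrolled definitions}

In \cite{KP23}, the Poisson equation and the mean of $F$ are interpreted by means of paracontrolled products. We verify that Definition \ref{def:mean} and Theorem \ref{thm:poisson} agree with these interpretations. Nothing here is used in the preceding sections.

Put $\kappa=\theta-1$. We use Bony's estimates \cite[Theorems 2.82 and 2.85]{BCD} and the bounds
\begin{equation}\label{eq:semi}
\norm{P_tv}_{s+\vartheta}\lesssim t^{-\vartheta/\alpha}\norm v_s,\qquad
\norm{P_t(u\prec v)-u\prec P_tv}_{\kappa+s+\vartheta}\lesssim t^{-\vartheta/\alpha}\norm u_\kappa\norm v_s,
\end{equation}
valid for $t\in(0,1]$, $s\in\R$ and $\vartheta\geq0$ \cite[Lemmas 2.5 and 2.7]{KPsk}.

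In the Young regime $\kappa+\beta>0$, so the product is continuous from $\calC^\kappa\times\calC^\beta$ to $\calC^\beta$. In the rough regime $\kappa+\beta<0<2\kappa+\beta$. If $v=v'\prec Q+v^\sharp$, the product $vG$ is then defined by Bony's decomposition with
\begin{equation}\label{eq:product}
v\odot G:=v'\,(Q\odot G)+C(v',Q,G)+v^\sharp\odot G,
\end{equation}
where $C(v',Q,G)$ is the continuous extension of $(v'\prec Q)\odot G-v'(Q\odot G)$. By \cite[Lemma 2.4]{GIP}, the right-hand side of \eqref{eq:product} is a sum of bounded multilinear maps, with values in $\calC^{\kappa+\beta}$, of
\[
v',Q\in\calC^\kappa,\qquad v^\sharp\in\calC^{2\kappa},\qquad G\in\calC^\beta,\qquad Q\odot G\in\calC^{\kappa+\beta}.
\]
For smooth data it is the ordinary resonant product.

\begin{proposition}\label{prop:A1}
The identity $\La\chi^i-F\cdot\nabla\chi^i=F^i-\langle F^i\rangle_\pi$ holds in the sense of distributions. In the rough regime,
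\[
\chi^{i,\sharp}:=\chi^i-(e_i+\nabla\chi^i)\prec J_1F\in\calC^{2\theta-1}(\T^d),
\]
and the product $F\cdot\nabla\chi^i$ is defined by \eqref{eq:product}.
\end{proposition}

\begin{proof}
By \eqref{eq:poisson}, it is enough to show that $F^m\cdot\nabla\chi^{m,i}\to F\cdot\nabla\chi^i$. This is immediate in the Young regime.

In the rough regime, recall that $\chi^{m,i}=\int_0^1w^m_t\,dt$, where $w^m$ is \eqref{eq:um} with right-hand side $F^{m,i}+f^m$. The convergence in Theorem \ref{thm:input}(i) holds in the paracontrolled norm (\cite[Section 3]{KP22}, see also \cite[Theorem 4.12]{KPsk}). This means that $w^{m,\sharp}_t:=w^m_t-(e_i+\nabla w^m_t)\prec J_tF^m$ converges in $C([0,1],\calC^{2\theta-1})$. Integration in time gives
\[
\chi^{m,i}-(e_i+\nabla\chi^{m,i})\prec J_1F^m=\int_0^1\Big(w^{m,\sharp}_t-(e_i+\nabla w^m_t)\prec(J_1-J_t)F^m\Big)dt .
\]
The right-hand side converges in $\calC^{2\theta-1}$, because \eqref{eq:semi} and $2\theta-1-\beta<2\alpha$ imply
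\begin{equation}\label{eq:J}
\int_0^1\norm{(J_1-J_t)G}_{2\theta-1}\,dt\leq\int_0^1s\,\norm{P_sG}_{2\theta-1}\,ds\lesssim\norm G_\beta .
\end{equation}
By the Leibniz rule, $\partial_j\chi^{m,i}-(e_i+\nabla\chi^{m,i})\prec J_1\partial_jF^m$ then converges in $\calC^{2\kappa}$. Assumption \ref{ass} and the continuity of \eqref{eq:product} conclude the proof.
\end{proof}

For the mean we take the setting of \cite[Section 5]{KP23}: the $F^m$ are periodic and, in the rough regime, $J_1(\nabla\cdot F^m)\odot F^m$ also converges in $\calC^{2\beta+\alpha-1}$. The second property is part of the hypothesis $F\in\mathscr X^{\beta,\gamma}_\infty(\T^d)$.

\begin{proposition}\label{prop:A2}
In this setting $\pi$ has a density $\rho\in\calC^\kappa(\T^d)$, and $\langle F\rangle_\pi=(F\rho)(\mathbf 1)$. In the rough regime, $\rho^\sharp:=\rho-\rho\prec Q\in\calC^{2\kappa}(\T^d)$ for $Q:=-J_1\nabla\cdot F$, and the product $F\rho$ is defined by \eqref{eq:product}.
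\end{proposition}

\begin{proof}
The measure $\pi^m$ satisfies $\La\pi^m=-\nabla\cdot(F^m\pi^m)$. Each use of this identity gains $\alpha-1$ Sobolev derivatives, so $\pi^m$ has a smooth density $\rho^m$. We drop the index $m$ in the following estimates, which are uniform in $m$. Since $J_1\La=\Id-P_1$,
\[
\rho=P_1\rho-J_1\nabla\cdot(F\rho),
\]
and $P_1\rho$ is bounded in every $\calC^s$ because $\norm\rho_{L^1}=1$. Fix $\kappa'\in(\kappa,\alpha+\beta-1)$. We apply \eqref{eq:semi} with $\vartheta=\kappa'+1-\beta<\alpha$, for which the bounds are integrable in $t$.

In the Young regime this gives $\norm\rho_{\kappa'}\lesssim1+\norm\rho_\kappa$. In the rough regime it gives $\norm Q_{\kappa'}\lesssim1$, and we write
\[
\rho^\sharp=P_1\rho-\big[J_1(\rho\prec\nabla\cdot F)-\rho\prec J_1\nabla\cdot F\big]-J_1\big[\nabla\rho\prec F+\nabla\cdot(F\prec\rho+\rho\odot F)\big].
\]
The first bracket is the time integral of the commutator in \eqref{eq:semi}. By \eqref{eq:product}, the norm of the second bracket in $\calC^{\kappa+\beta-1}$ is at most a constant times $\norm\rho_\kappa+\norm{\rho^\sharp}_{2\kappa}$. Together with $\rho=\rho\prec Q+\rho^\sharp$, we obtain
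\[
\norm\rho_{\kappa'}+\norm{\rho^\sharp}_{\kappa+\kappa'}\lesssim1+\norm\rho_\kappa+\norm{\rho^\sharp}_{2\kappa}.
\]
Moreover $\norm{\rho^\sharp}_{L^1}\lesssim\norm\rho_{L^1}(1+\norm Q_\kappa)\lesssim1$. On the torus, $\norm v_s\leq\delta\norm v_{s'}+C_\delta\norm v_{L^1}$ for $0<s<s'$ and every $\delta>0$. So in both regimes the norms on the right can be absorbed, and the norms on the left are bounded.

Thus $(\rho^m)$ is relatively compact in $\calC^\kappa(\T^d)$, and in the rough regime $(\rho^{m,\sharp})$ is relatively compact in $\calC^{2\kappa}(\T^d)$. By Corollary \ref{cor:mean}, every limit point of $(\rho^m)$ is the density $\rho$ of $\pi$, so both sequences converge. Therefore $F^m\rho^m\to F\rho$ in $\calC^\beta$. Testing against $\mathbf 1$ and using Corollary \ref{cor:mean} again gives the claim.
\end{proof}

\begin{remark}
The reference terms in \cite{KP23} are $\int_0^\infty e^{-\lambda t}P_tF\,dt$ and $\int_0^\infty P_t\nabla\cdot F\,dt$. The first differs from $J_1F$ by an element of $\calC^{2\theta-1}$, by the second inequality in \eqref{eq:J}. The second differs from $J_1\nabla\cdot F$ by a smooth function. These differences go into the remainders and do not change the products. The corrector is sought there in Besov spaces with integrability $2$, which contain the spaces used here.
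\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.

\bibitem{Bh} R.~Bhattacharya. A central limit theorem for diffusions with periodic coefficients. \emph{Ann. Probab.} 13 (1985), 385--396.

\bibitem{CC} G.~Cannizzaro and K.~Chouk. Multidimensional SDEs with singular drift and universal construction of the polymer measure with white noise potential. \emph{Ann. Probab.} 46 (2018), 1710--1763.

\bibitem{CFG} G.~Cannizzaro, P.~K.~Friz and P.~Gassiat. Malliavin calculus for regularity structures: the case of gPAM. \emph{J. Funct. Anal.} 272 (2017), 363--419.

\bibitem{CCKW} X.~Chen, Z.-Q.~Chen, T.~Kumagai and J.~Wang. Periodic homogenization of nonsymmetric Lévy-type processes. \emph{Ann. Probab.} 49 (2021), 2874--2921.

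\bibitem{DD} F.~Delarue and R.~Diel. Rough paths and 1d SDE with a time dependent distributional drift: application to polymers. \emph{Probab. Theory Related Fields} 165 (2016), 1--63.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Franke} B.~Franke. A functional non-central limit theorem for jump-diffusions with periodic coefficients driven by stable Lévy-noise. \emph{J. Theoret. Probab.} 20 (2007), 1087--1100.

\bibitem{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3 (2015), e6.

\bibitem{HDS} Q.~Huang, J.~Duan and R.~Song. Homogenization of nonlocal partial differential equations related to stochastic differential equations with Lévy noise. \emph{Bernoulli} 28 (2022), 1648--1674.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

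\bibitem{KP22} H.~Kremp and N.~Perkowski. Multidimensional SDE with distributional drift and Lévy noise. \emph{Bernoulli} 28 (2022), 1757--1783. arXiv:2008.05222.

\bibitem{KPsk} H.~Kremp and N.~Perkowski. Fractional Kolmogorov equations with singular paracontrolled terminal conditions. arXiv:2309.14733, 2023.

\bibitem{KPws} H.~Kremp and N.~Perkowski. Rough weak solutions for singular Lévy SDEs. arXiv:2309.15460, 2023.

\bibitem{KP23} H.~Kremp and N.~Perkowski. Periodic homogenization for singular Lévy SDEs. arXiv:2309.16225, 2023.

\bibitem{PS} G.~A.~Pavliotis and A.~M.~Stuart. \emph{Multiscale Methods: Averaging and Homogenization}. Springer, 2008.

\bibitem{XZ} L.~Xie and X.~Zhang. Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692, 2026.

\end{thebibliography}

\end{document}
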